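\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newtheorem*{rmk*}{Remark}

\newcommand{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip\noindent\ignorespaces}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Long Patterns in Random Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
The $k!$ densities of the patterns of length $k$ in a random permutation of size $n$ split into $k$ components, according to representations of~$S_k$. Even-Zohar (2020) proved for fixed $k$ that these components have orders $n^{-r/2}$ and are asymptotically uncorrelated. How long can the patterns be before this description breaks down?

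We show that it holds uniformly in all directions if and only if $k=o(n^{1/3})$. We bound its multiplicative error for all $k\le n$, and find that the extreme errors are $\exp(\pm(1+o(1))\sqrt{2k^3/n})$ whenever $k\to\infty$ and $k=o(n)$.

We also determine the range of validity for each single component, which is $kr(k-r)=o(n)$, and for a subspace of almost full dimension, which is $k=o(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

Any $k$ entries of a permutation $\pi\in S_n$ are ordered like a unique permutation in~$S_k$, their \emph{pattern}. Write $P_\sigma(\pi)$ for the fraction of the $\binom nk$ choices of entries whose pattern is~$\sigma$. These fractions form the \emph{$k$-profile} $\bP_k(\pi)\in\R^{k!}$, which is denoted by $\bP_{kn}$ when $\pi$ is uniformly random. We study the second moments of all linear combinations of pattern densities,
$$ M_n(\bv)\;:=\;E\left[\langle \bv,\bP_{kn}\rangle^2\right],\qquad \bv\in\R^{k!}. $$

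For fixed $k$, Burstein and H\"ast\"o \cite{BH} computed the covariances of the densities to order~$1/n$. Janson, Nakamura and Zeilberger \cite{JNZ} proved a joint central limit theorem, whose limit has rank only $(k-1)^2$. The remaining directions were treated by Even-Zohar \cite{EZ}, through the orthogonal decomposition
$$ \R^{k!}\;=\;V_0\oplus V_1\oplus\dots\oplus V_{k-1}. $$
Here $V_r$ is spanned by the matrix elements of the simple representations of $S_k$ whose partitions have first part $k-r$. His two main theorems say that, for fixed~$k$, the limit
$$ C_\bv\;:=\;\lim_{n\to\infty}n^rM_n(\bv) $$
is finite and positive for every nonzero $\bv\in V_r$, and that statistics from different components are asymptotically uncorrelated. Let $\Pi_r$ be the orthogonal projection on~$V_r$. The two theorems amount to the single statement
\begin{equation}\label{ez}
M_n(\bv)\;\sim\;Q_n(\bv)\;:=\;\sum_{r=0}^{k-1}\frac{C_{\Pi_r\bv}}{n^r}\qquad\text{uniformly in }\bv\neq\mathbf 0.
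\end{equation}

Later work includes the spectral analysis of subword counts by Even-Zohar, Lakrec and Tessler \cite{ELT}, and Schein's small-ball estimates for the profile \cite{Sch}. In these the length $k$ is fixed too. For growing $k$, a single pattern count is known to concentrate around its mean when $k^3=o(n)$ \cite[Proposition A.3]{MRS}, and there are general results on the linear approximation of nondegenerate U-statistics of growing order, e.g.~\cite{Min}. Such estimates do not control the relative error in~\eqref{ez}, since most of $\R^{k!}$ consists of highly degenerate statistics. We are not aware of an earlier version of \eqref{ez} for any specified growth rate of~$k$.

\medskip

Our main result removes the assumption that $k$ is fixed, and finds the optimal error term. Throughout the paper the constants in $O$, $\Omega$ and $\Theta$ are absolute.

\begin{thm}\label{main}
For all $1\le k\le n$ and all nonzero $\bv\in\R^{k!}$,
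$$ \left|\log\frac{M_n(\bv)}{Q_n(\bv)}\right|\;\le\;\sqrt{\frac{2k^3}{n}}\,\left(1+O\Big(\tfrac1k+\sqrt{\tfrac kn}\,\Big)\right). $$
This is sharp on both sides. If $k\to\infty$ and $k/n\to0$, then
$$ \max_{\bv\ne\mathbf0}\,\log\frac{M_n(\bv)}{Q_n(\bv)}\;\sim\;\sqrt{\frac{2k^3}{n}}\,,\qquad \min_{\bv\ne\mathbf0}\,\log\frac{M_n(\bv)}{Q_n(\bv)}\;\sim\;-\sqrt{\frac{2k^3}{n}}\,. $$
\end{thm}

Next we consider the two theorems of \cite{EZ} separately. Within one component we always have $n^rM_n(\bv)\ge C_\bv$, see \eqref{hoef} below, so the error is measured by
$$ \Gamma_r\;=\;\Gamma_r(k,n)\;:=\;\max_{\bv\in V_r\setminus\{\mathbf 0\}}\frac{n^rM_n(\bv)}{C_\bv}\;\ge\;1. $$
Clearly $\Gamma_0=1$. The following theorem covers all other values of the three parameters.

\begin{thm}\label{comp}
Let $1\le r<k\le n$, and put $\rho=\min(r,k-r)$ and $\gamma=\rho k^2/n$. Then
$$ \log\Gamma_r\;=\;\Theta\left(\frac{k^2}{n}+\min\left(\gamma,\sqrt\gamma\right)\right). $$
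In particular, $\Gamma_r\to1$ if and only if $kr(k-r)=o(n)$. If $\rho\to\infty$ and $\gamma\to\gamma_0<\infty$, then $\Gamma_r\to\sum_{j\ge0}\gamma_0^j/j!^2$.
\end{thm}

\begin{thm}\label{corr}
Let $5\le k<n$. The largest correlation between $\langle\bu,\bP_{kn}\rangle$ and $\langle\bv,\bP_{kn}\rangle$, over nonzero $\bu\in V_r$ and $\bv\in V_s$ with $0<r<s<k$, is
$$ \Theta\left(\min\left(1,\sqrt{k^3/n}\right)\right). $$
It tends to $1$ if $k^3/n\to\infty$ and $n-k\to\infty$.
\end{thm}

Thus, for $k<n$, each of the two theorems of \cite{EZ} holds uniformly precisely when $k=o(n^{1/3})$. A natural guess would have been $k=o(\sqrt n)$, the range in which two random $k$-subsets of the entries are typically disjoint. That guess becomes correct if we may discard a small fraction of the dimensions.

\begin{thm}\label{most}
Let $k=k(n)\to\infty$. There are subspaces of $\R^{k!}$ of dimension $(1-o(1))k!$ on which $M_n\sim Q_n$ uniformly, if and only if $k=o(\sqrt n)$.
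\end{thm}

\begin{example*}
Let $k\sim n^{1/3}$. In the limit, the ratio $M_n/Q_n$ ranges between $e^{-\sqrt2}$ and~$e^{\sqrt2}$. Its maximum on the middle component $V_{\lfloor k/2\rfloor}$ tends to $\sum_j2^{-j}/j!^2\approx1.566$.
\end{example*}

\begin{example*}
Let $k\sim n^{0.4}$. Then $M_n(\bv)\sim C_\bv/n^r$ holds throughout $V_r$ if and only if $\min(r,k-r)=o(n^{0.2})$.
\end{example*}

\begin{rmk*}
When $k$ is proportional to $n$, Theorems \ref{main} and \ref{comp} show that the maximum of $M_n/Q_n$ is $e^{\Theta(n)}$. We do not determine the constant in this exponent. The lower bound of Theorem~\ref{main} cannot stay sharp all the way to $k=n$, where the components are exactly uncorrelated and $M_n\ge Q_n$.
\end{rmk*}

The proofs rest on a basis in which $M_n$ breaks into small explicit blocks, for all $n$ at once. Section~\ref{back} describes these blocks, after recalling the tools that we need. In Section~\ref{proofs} we estimate their extreme singular values and deduce the four theorems. The basis is constructed in Section~\ref{diag}, and Section~\ref{apps} notes two consequences for rank statistics.

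\section{Background}\label{back}

We write $[n]=\{1,\dots,n\}$ and $(x)_j=x(x-1)\cdots(x-j+1)$. Vectors in $\R^{k!}$ are also viewed as functions on~$S_k$. The space $L^2(S_n)$ is taken with respect to the uniform probability measure.

\head{U-Statistics}
Let $X_i=(Y_i,Z_i)$ be independent uniform points in the unit square. Sorting $X_1,\dots,X_n$ by the first coordinate and ranking them by the second gives a uniform permutation $\mathrm{perm}(X_1,\dots,X_n)$. As in \cite{JNZ,EZ}, this makes $\langle\bv,\bP_{kn}\rangle$ a U-statistic with kernel $\bv(\mathrm{perm}(X_1,\dots,X_k))$. Its Hoeffding decomposition \cite[\S1.6]{Lee} consists of $k+1$ orthogonal terms, and their second moments give
\begin{equation}\label{hoef}
M_n(\bv)\;=\;\sum_{s=0}^k\frac{\zeta_s(\bv)}{(n)_s}\qquad(n\ge k),
\end{equation}
where the numbers $\zeta_s(\bv)\ge0$ do not depend on~$n$. For $\bv\in V_r$, the result of \cite{EZ} says that $\zeta_s(\bv)=0$ for $s<r$ and $\zeta_r(\bv)=C_\bv$. Hence $n^rM_n(\bv)$ is nonincreasing in~$n$, and
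\begin{equation}\label{easy}
\frac{n^rM_n(\bv)}{C_\bv}\;\ge\;\frac{n^r}{(n)_r}\;\ge\;e^{r(r-1)/2n}\qquad(\bv\in V_r\setminus\{\mathbf0\}).
\end{equation}

\head{Representations of the Symmetric Group}
The facts quoted here can be found in \cite{FH,OV}. We identify a partition with its diagram. The cell $a$ in row $i$ and column $j$ has \emph{content} $c(a)=j-i$. For a standard tableau $U$, let $c_U(t)$ be the content of the cell that holds~$t$.

For $\lambda\vdash n$, the simple real $S_n$-module $S^\lambda$ is absolutely simple, and its dimension $d_\lambda$ is $n!$ divided by the product of the hook lengths. \emph{Young's orthogonal form} is an orthonormal basis $\{e_U\}$ of $S^\lambda$, indexed by standard tableaux, such that
\begin{equation}\label{young}
(t\;\,t{+}1)\,e_U\;=\;\delta^{-1}e_U+\sqrt{1-\delta^{-2}}\;e_{U'},\qquad\delta=c_U(t+1)-c_U(t),
\end{equation}
where $U'$ is $U$ with $t$ and $t+1$ exchanged. The \emph{Jucys--Murphy elements} $J_t=\sum_{i<t}(i\;t)$ act by $J_te_U=c_U(t)e_U$.

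We write $\nu\preceq\lambda$ if $\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\cdots$, that is, if $\lambda/\nu$ is a \emph{horizontal strip}. The cells of such a strip lie in distinct columns and have distinct contents. Two of these contents differ by one only if the cells are adjacent in a row. For $\nu\vdash l$, \emph{Pieri's rule} states that
$$ \cF^\nu_n\;:=\;\mathrm{Ind}_{S_l\times S_{n-l}}^{S_n}\left(S^\nu\otimes\mathbf 1\right)\;\cong\;\bigoplus_{\Lambda\vdash n,\ \nu\preceq\Lambda}S^\Lambda . $$
We regard $\cF_n^\nu$ as the orthogonal sum of $\binom nl$ translates of $S^\nu$, one for each $l$-subset of~$[n]$. Thus $S^\nu=\cF^\nu_l\subseteq\cF^\nu_{l+1}\subseteq\cdots$.

\head{Horizontal Strips}
Suppose that $\nu\subseteq\lambda\subseteq\Lambda$ have sizes $l\le k\le n$, and that $\nu\preceq\Lambda$. Define the positive numbers
$$ \Phi_\nu(\lambda,\Lambda)=\prod_{a\in\lambda/\nu}\;\prod_{b\in\Lambda/\lambda}\left(1+\frac1{c(b)-c(a)}\right),\qquad K_\nu(\lambda,\Lambda)=\frac{d_\Lambda}{d_\lambda\binom nk}\,\Phi_\nu(\lambda,\Lambda). $$
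For other triples both are set to zero. These numbers describe the inclusions between the induced modules. The next lemma is classical in substance, and we prove it at the end of Section~\ref{proofs}.

\begin{lemma}\label{strips}
For $\lambda\vdash k$ and $\Lambda\vdash n$ with $\lambda\preceq\Lambda$ there are $S_k$-equivariant isometries $\iota_{\lambda\Lambda}:S^\lambda\to S^\Lambda$ with the following property. For every $\nu\vdash l$, the isomorphisms in Pieri's rule can be chosen isometric and such that each inclusion $\cF^\nu_k\subseteq\cF^\nu_n$ is given on $S^\lambda$ by $\sum_{\Lambda\vdash n}\sqrt{K_\nu(\lambda,\Lambda)}\;\iota_{\lambda\Lambda}$. Moreover,
$$ \sum_{\Lambda\vdash n}K_\nu(\lambda,\Lambda)=1\quad(\nu\preceq\lambda),\qquad\quad\sum_{\lambda\vdash k}\Phi_\nu(\lambda,\Lambda)=\binom{n-l}{n-k}\quad(\nu\preceq\Lambda). $$
\end{lemma}

\head{The Blocks}
The \emph{tail} of a partition $\nu$ is $\bar\nu=(\nu_2,\nu_3,\dots)$. Fix two partitions $\nu,\nu'$, which we suppress in the notation, and let
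\begin{align*}
\cT&=\left\{\mu\;:\;\bar\nu\preceq\mu,\ \ \bar\nu'\preceq\mu,\ \ \mu_1\le\min(\nu_1,\nu_1')\right\},\\
\cT_n&=\left\{\mu\in\cT\;:\;n-|\mu|\ge\max(\nu_1,\nu_1')\right\}.
\end{align*}
So $\cT_n$ consists of the tails of those $\Lambda\vdash n$ that satisfy $\nu\preceq\Lambda$ and $\nu'\preceq\Lambda$. Every member of $\cT$ is contained in~$\nu$. For $\kappa\in\cT_n$ of size $s$ and $\Lambda=(n-s,\kappa)$, define $\beta_n(\kappa)>0$ by
$$ \beta_n(\kappa)^2=\frac{s!\,d_\Lambda}{d_\kappa}\cdot\frac{h_\nu(\Lambda)\,h_{\nu'}(\Lambda)}{n!^4},\qquad h_\nu(\Lambda)=(|\nu|+\Lambda_1)!\prod_{a\in\Lambda/\nu}(\Lambda_1-c(a)). $$
For $\mu\subseteq\kappa$ in $\cT$, of sizes $r$ and $s=r+j$, define $w(\mu,\kappa)>0$ and $T_{kn}(\mu,\kappa)$ by
\begin{align*}
w(\mu,\kappa)^2&=\frac{r!\,d_\kappa}{s!\,d_\mu}\prod_{\eta=\nu,\nu'}\Big[\,\Phi_{\bar\eta}(\mu,\kappa)\prod_{b\in\kappa/\mu}(|\eta|+c(b))(\eta_1-c(b))\Big],\\
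T_{kn}(\mu,\kappa)&=\frac{w(\mu,\kappa)\;(n-k)_j}{\prod_{b\in\kappa/\mu}(n-s+1-c(b))\,(k-r-c(b))}.
\end{align*}
Here contents are taken in the diagram of $\kappa$, and the product over $\eta$ has two factors even if $\nu=\nu'$. Put $T_{kn}(\mu,\kappa)=0$ if $\mu\not\subseteq\kappa$. The entries of $T_{kn}$ are rational functions of $k$ and~$n$, and the diagonal ones equal~$1$.

\begin{prop}\label{blocks}
There is a set of \emph{seeds}, each with a partition as its \emph{shape}, and for every $n$ an orthonormal basis $\{\phi_{n\kappa}^{WW'}\}$ of $L^2(S_n)$, with the following properties. Here $W,W'$ run over the seeds, $\nu,\nu'$ are their shapes, and $\kappa\in\cT_n$.
\begin{enumerate}
\item[(a)] $\phi^{WW'}_{k\mu}\in V_{|\mu|}$.
\item[(b)] For $k\le n$, $\mu\in\cT_k$ and $\pi\in S_n$,
$$ \beta_k(\mu)\left\langle\phi^{WW'}_{k\mu},\bP_k(\pi)\right\rangle\;=\;\sum_{\kappa\in\cT_n}T_{kn}(\mu,\kappa)\,\beta_n(\kappa)\,\phi^{WW'}_{n\kappa}(\pi). $$
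\item[(c)] Exactly $\binom klD_l$ basis vectors of $L^2(S_k)$ have $|\nu|=l$, where $D_l$ is the number of derangements of $[l]$.
\item[(d)] There are seeds of shape $(1,1)$, and of shape $(p,1^q)$ for all $p\ge2$ and $q\ge1$.
\end{enumerate}
\end{prop}

The span of the vectors $\phi_{k\mu}^{WW'}$ with given $W,W'$ is called a \emph{block}. We drop the superscript when working in one block.

\begin{example*}
Take $k=2$ and $\nu=\nu'=(1,1)$. The tails are $(1)$ and $(1,1)$. The corresponding values of $\beta_n^2$ are $\frac{(n+1)^2}{n^2(n-1)}$ and $\frac1{(n-1)(n-2)}$, and the off-diagonal entry of $T_{2n}$ is $\frac{n-2}{\sqrt2\,n}$. So (b) recovers the variance of Kendall's tau,
$$ E\left[(P_{12}-P_{21})^2\right]=\frac49\left(\frac{(n+1)^2}{n^2(n-1)}+\frac{n-2}{2n^2(n-1)}\right)=\frac{2(2n+5)}{9n(n-1)}. $$
\end{example*}

\begin{example*}
Our extremal statistics come from \emph{hook blocks}, where $\nu=(p,1^q)$ and $\nu'=(p,1^{q+1})$ with $p\ge2$ and $q\ge1$. The tails are $(i,1^q)$ for $1\le i\le p$, and we refer to them by~$i$. Such a tail is in $\cT_k$ if $i\le k-p-q$. For $\mu=i$ and $\kappa=i+j$, with products over $i<t\le i+j$,
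$$ \frac{r!\,d_\kappa}{s!\,d_\mu}=\prod_t\frac{t+q-1}{(t+q)(t-1)},\qquad\Phi_{\bar\nu'}=\prod_t\frac{t-1}{t-i},\qquad\Phi_{\bar\nu}=\Phi_{\bar\nu'}\prod_t\frac{t+q}{t+q-1}. $$
Therefore
\begin{equation}\label{hookT}
T_{kn}(i,i+j)=\frac{(n-k)_j}{j!}\prod_{t=i+1}^{i+j}\frac{(p+1-t)\sqrt{(t-1)(p+q+t-1)(p+q+t)}}{(n-i-j-q+2-t)\,(k-i-q+1-t)}.
\end{equation}
Let $L=n-i-q$. The first-row hooks of $(L,i,1^q)$ multiply to $(L+q+1)L!/(L-i+1)$, and we get
\begin{equation}\label{hookb}
\beta_n(i)^2=\frac{L!\,(L-i+1)\,(L+p+q)!\,(L+p+q+1)!}{n!^3}\left(\frac{(L-p)!}{(L-i+1)!}\right)^2.
\end{equation}
\end{example*}

\section{Proofs}\label{proofs}

We begin by turning the comparison of $M_n$ and $Q_n$ into a question about singular values. Throughout this section
$$ \alpha=k^2/n,\qquad\theta=\sqrt{k^3/2n}. $$

Fix a nonzero block of $\R^{k!}$, so that $|\nu|,|\nu'|\le k$ and all tails have size at most~$k$. Assume for now that $n\ge50k$, so that $\cT_n=\cT$. We claim that for $\kappa\in\cT$ of size~$s$,
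\begin{equation}\label{beta}
1\;\le\;n^s\beta_n(\kappa)^2\;\le\;e^{O(\alpha)}.
\end{equation}
The number $s!d_\Lambda/d_\kappa$ is $n!$ divided by the hooks in the first row of~$\Lambda$. These hooks differ from $n-s,\dots,2,1$ in at most $k$ places, each by a factor $1+O(k/n)$. Hence $s!d_\Lambda/d_\kappa=n^se^{O(\alpha)}$. Also,
$$ \frac{h_\nu(\Lambda)}{n!^2}=\frac{(n-s+|\nu|)!}{n!}\cdot\frac{(n-s-\nu_1)!}{n!}\prod_{a\in\kappa/\bar\nu}(n-s+1-c(a))=n^{-s}e^{O(\alpha)}, $$
since this is a ratio of $O(k)$ factors of the form $n+O(k)$, of total degree $(|\nu|-s)-(s+\nu_1)+(s-|\bar\nu|)=-s$. So $|\log(n^s\beta_n(\kappa)^2)|=O(\alpha)$.

Now let $n\to\infty$ with $k$ fixed. The entries of $T_{kn}$ stay bounded. By Proposition~\ref{blocks}(b), different blocks are orthogonal for $M_n$, and the vectors $\beta_k(\mu)\phi_{k\mu}$ with $|\mu|=r$, from all the blocks, are orthonormal for the quadratic form $C_\bv$ on~$V_r$. So different blocks are orthogonal for $Q_n$ as well. The lower bound in \eqref{beta} follows by applying \eqref{easy}, with pattern length $n$, to the vector $\beta_n(\kappa)\phi_{n\kappa}$.

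Write a vector of the block as $\bv=\sum_\mu y_\mu\,n^{|\mu|/2}\beta_k(\mu)\phi_{k\mu}$, and define the $\cT_k\times\cT$ matrix
$$ B(\mu,\kappa)\;=\;n^{-(|\kappa|-|\mu|)/2}\;T_{kn}(\mu,\kappa). $$
Viewing $y$ as a row vector, we have shown that
\begin{equation}\label{reduce}
Q_n(\bv)=\|y\|^2,\qquad\|yB\|^2\;\le\;M_n(\bv)\;\le\;e^{O(\alpha)}\|yB\|^2.
\end{equation}

To bound $B$ from below we invert it, by exchanging the roles of $k$ and~$n$.

\begin{lemma}\label{inverse}
The inverse of the $\cT_k\times\cT_k$ submatrix of $B$ is
$$\tilde B(\mu,\kappa)=n^{-(|\kappa|-|\mu|)/2}\,T_{nk}(\mu,\kappa).$$
\end{lemma}

\begin{proof}
Let $N\ge n$. The $k$-profile of a permutation in $S_N$ is the average of the $k$-profiles of its $n$-patterns. Hence Proposition~\ref{blocks}(b) gives, for $\mu,\kappa\in\cT_k$,
$$ \sum_{\mu\subseteq\eta\subseteq\kappa}T_{kn}(\mu,\eta)\,T_{nN}(\eta,\kappa)\;=\;T_{kN}(\mu,\kappa). $$
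All these $\eta$ belong to $\cT_k$. This is an identity between rational functions of~$N$. They have no pole at $N=k$, because $c(b)<\nu_1\le k-|\kappa|$ for $b\in\kappa$. Substitute $N=k$, and note that $T_{kk}$ is the identity matrix.
\end{proof}

Let $B_{rs}$ and $\tilde B_{rs}$ be the submatrices with $|\mu|=r$ and $|\kappa|=s$. They vanish unless $r\le s\le k$. The following bound on their operator norms is the main estimate.

\begin{lemma}\label{norm}
Let $n\ge50k$ and $\rho=\min(r,k-r)$. Then
\begin{equation}\label{norm1}
\|B_{r,r+j}\|,\;\|\tilde B_{r,r+j}\|\;\le\;\frac{e^{O(jk/n)}}{j!\,n^{j/2}}\prod_{t=1}^j(k+2t)\sqrt{\rho+t}.
\end{equation}
Also, for an absolute constant $C$,
\begin{equation}\label{norm2}
\|B_{r,r+j}\|\;\le\;\left(C\alpha\,(k-|\nu|+1)\right)^{j/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\cT_k$ has a member $\mu$ of size $r$. Put $s=r+j$, $x=r-|\bar\nu|$ and $x'=r-|\bar\nu'|$. Since $\mu/\bar\nu$ is a horizontal strip and $\mu_1\le\nu_1\le k-r$,
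$$ 0\le x\le\mu_1\le\rho,\qquad|\nu|=\nu_1+r-x\le k-x, $$
and likewise for $x'$ and $\nu'$.

In the entries of $T_{kn}$, the numbers $\nu_1-c(b)$ and $\nu'_1-c(b)$ are at most the factor $k-r-c(b)$ of the denominator. In those of $T_{nk}$ on $\cT_k$, they are at most the factor $k-s+1-c(b)$. In both cases the falling factorial cancels the other $j$ factors of the denominator, up to $\pm e^{O(jk/n)}$. So the entries of $B_{rs}$ and $\tilde B_{rs}$ are bounded in absolute value by
\begin{equation}\label{entry}
\frac{e^{O(jk/n)}}{n^{j/2}}\;A(\mu,\kappa)\prod_{b\in\kappa/\mu}\sqrt{(|\nu|+c(b))(|\nu'|+c(b))},
\end{equation}
where the nonnegative matrix $A$ is given by
$$ A(\mu,\kappa)^2\;=\;\frac{r!\,d_\kappa}{s!\,d_\mu}\,\Phi_{\bar\nu}(\mu,\kappa)\,\Phi_{\bar\nu'}(\mu,\kappa)\;=\;\frac1{j!}\,\Phi_{\bar\nu}(\mu,\kappa)\,K_{\bar\nu'}(\mu,\kappa). $$
By Cauchy--Schwarz and the two sums in Lemma~\ref{strips},
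$$ \|yA\|^2\le\frac1{j!}\sum_\kappa\Big(\sum_\mu\Phi_{\bar\nu}(\mu,\kappa)\Big)\Big(\sum_\mu K_{\bar\nu'}(\mu,\kappa)\,y_\mu^2\Big)\le\frac1{j!}\binom{x+j}{j}\|y\|^2. $$
Since $\binom{x+j}j\le(x+1)^j$ and the product in \eqref{entry} is at most $(2k)^j$, this proves~\eqref{norm2}.

The same bound on $\|A\|$ holds with $x'$, and the geometric mean of the two gives
$$ \|A\|\;\le\;\frac1{j!}\prod_{t=1}^j\left((x+t)(x'+t)\right)^{1/4}. $$
List the cells of $\kappa/\mu$ as $b_1,\dots,b_j$ by increasing content. Those below the first row have contents less than $\mu_1$, and those in the first row have contents $\mu_1,\mu_1+1,\dots$. Hence $c(b_t)<\mu_1+t$, and in particular $|\nu|+c(b_t)\le k+\rho+2t-x$. The function $(x+t)(k+\rho+2t-x)^2$ is nondecreasing for $0\le x\le\rho$, because its derivative has the sign of $k+\rho-3x\ge0$. It is thus at most $(\rho+t)(k+2t)^2$. Using this for $x$ and for $x'$ in \eqref{entry} gives~\eqref{norm1}.
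\end{proof}

\head{Proof of Theorem~\ref{main}}
We first prove the inequality, and then construct vectors that attain its two sides.

\medskip\noindent\textbf{(I)}
Let $n\ge50k$. Write $B=\sum_{j=0}^kB^{(j)}$, where $B^{(j)}$ keeps the entries with $|\kappa|-|\mu|=j$, and similarly for~$\tilde B$. Then $\|B^{(j)}\|=\max_r\|B_{r,r+j}\|$. As $\rho\le k/2$, Lemma~\ref{norm} gives
\begin{equation}\label{graded}
\|B^{(j)}\|,\;\|\tilde B^{(j)}\|\;\le\;e^{O(jk/n)}\,\frac{\theta^j}{j!}\prod_{t=1}^j\left(1+\frac{2t}k\right)^{3/2}.
\end{equation}
We have $(1+2u)^{3/2}\le1+5u$ on $[0,1]$, and $5\theta/k\le\frac12$. By the binomial series,
$$ \|B\|,\;\|\tilde B\|\;\le\;e^{O(\alpha)}\sum_{j\ge0}\frac{\theta^j}{j!}\prod_{t=1}^j\left(1+\frac{5t}k\right)\;=\;e^{O(\alpha)}\left(1-\frac{5\theta}k\right)^{-k/5-1}. $$
Lemma~\ref{inverse} shows that $\|yB\|\ge\|y\|/\|\tilde B\|$. So by \eqref{reduce},
$$\left|\log(M_n/Q_n)\right|\;\le\;2\theta+O(\theta/k+\alpha)$$
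on every block, and therefore on $\R^{k!}$. This is the required bound, since $\alpha=O(\theta\sqrt{k/n})$.

If $k\le n<N:=50k$, then \eqref{hoef} gives $M_N\le M_n\le\binom NkM_N\le2^NM_N$, while $Q_N\le Q_n\le50^kQ_N$. The bound for $N$ thus implies $|\log(M_n/Q_n)|=O(k)$, which is the claim in this range.

\medskip\noindent\textbf{(II)}
Let $k\to\infty$ and $k/n\to0$, so that $\theta=o(k)$ and $\alpha=o(\theta)$. Fix a small $\delta>0$, and put $i_0=\lfloor(\frac12-\delta)k\rfloor$ and $\Delta=\lfloor\delta^2k\rfloor$. Note that $\theta/\Delta$ is both $o(1)$ and $o(\theta)$. Take a hook block with $q=1$ and $p=k-1-i_0$, for which $\cT_k=[i_0]$. Let $I$ be the set of $\Delta$ integers in $(i_0-2\Delta,\,i_0-\Delta]$.

Consider \eqref{hookT} for $i,i+j\in I$, and the same formula with $k$ and $n$ exchanged. Each square root is $(1-O(\delta))\sqrt{k^3/2}$. The factor $p+1-t$ is at least $2\delta k$, and the factor of the denominator that involves $k$ exceeds it by at most~$2\Delta$. The factors that involve $n$ are all $\pm(1+o(1))n$. Hence there is $\vartheta=(1-O(\delta))\theta$ such that eventually
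$$ B(i,i+j)\;\ge\;\frac{\vartheta^j}{j!},\qquad(-1)^j\tilde B(i,i+j)\;\ge\;\frac{\vartheta^j}{j!}\qquad(i,\,i+j\in I). $$
If $y$ is the indicator vector of $I$, then
$$ \frac{\|yB\|}{\|y\|}\;\ge\;\frac{\langle yB,y\rangle}{\Delta}\;\ge\;\sum_{j\ge0}\left(1-\frac j\Delta\right)\frac{\vartheta^j}{j!}\;=\;e^\vartheta\left(1-\frac\vartheta\Delta\right). $$
By \eqref{reduce}, the corresponding $\bv$ has $\log(M_n/Q_n)\ge2\vartheta-o(\theta)$.

For the minimum, let $z_i=(-1)^i$ on $I$ and $z_i=0$ elsewhere, and take $y=z\tilde B$. The same computation gives $\|y\|\ge e^\vartheta(1-\vartheta/\Delta)\|z\|$. The vector $yB=z\tilde BB$ agrees with $z$ on~$\cT_k$. Its other coordinates are at distance more than $\Delta$ from~$I$, so only products $\tilde B^{(j_1)}B^{(j_2)}$ with $j_1+j_2>\Delta$ contribute to them. The bound in \eqref{graded} is eventually at most $(6\theta)^j/j!$ for all $j\le k$. So these coordinates have total norm at most
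$$ \sum_{j>\Delta}\frac{(12\theta)^j}{j!}\,\|z\|\;\le\;\sum_{j>\Delta}\left(\frac{12e\theta}{\Delta}\right)^j\|z\|\;=\;O(\theta/\Delta)\,\|z\|. $$
Now \eqref{reduce} gives $\log(M_n/Q_n)\le-2\vartheta+o(\theta)$. Since $\delta$ is arbitrary, the theorem follows.
\qed

\head{Proof of Theorem~\ref{comp}}
\textbf{(I)} We start with the upper bounds. If $n<50k$ then $\log\Gamma_r=O(k)=O(\alpha)$ by Theorem~\ref{main}. Otherwise, for $y$ supported on tails of size $r$ we have $\|yB\|^2=\sum_j\|yB_{r,r+j}\|^2$. By \eqref{reduce} and \eqref{norm1},
\begin{equation}\label{upper}
\Gamma_r\;\le\;e^{O(\alpha)}\sum_{j=0}^k\binom{\rho+j}{j}\frac{\alpha^j}{j!}\prod_{t=1}^j\left(1+\frac{2t}k\right)^2.
\end{equation}
The product is at most $9^j$, and $\binom{\rho+j}j=\sum_i\binom\rho i\binom ji$. So the sum is at most
$$ e^{9\alpha}\sum_i\binom\rho i\frac{(9\alpha)^i}{i!}\;\le\;e^{9\alpha}\sum_i\frac{(9\gamma)^i}{i!^2}\;\le\;e^{9\alpha}\min\left(e^{9\gamma},e^{6\sqrt\gamma}\right), $$
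as required. If $\rho\to\infty$ and $\gamma\to\gamma_0$, then $\alpha\to0$. The $j$th term of the sum in \eqref{upper} tends to $\gamma_0^j/j!^2$ and is at most $(18\gamma)^j/j!$. By dominated convergence, $\limsup\Gamma_r\le\sum_j\gamma_0^j/j!^2$.

\medskip\noindent\textbf{(II)}
For the lower bounds we may assume $n\ge50k$, since $\Gamma_r(k,n)\ge\Gamma_r(k,50n)$. If $r=1$, take $\nu=\nu'=(k-1,1)$ and $\mu=(1)$. The term $\kappa=\mu$ in Proposition~\ref{blocks}(b) gives
$$ \Gamma_1\;\ge\;n\beta_n(\mu)^2\;=\;\frac{n-1}{n}\prod_{i=1}^{k-1}\left(\frac{n+i}{n-i}\right)^2\;\ge\;e^{k(k-1)/2n}. $$
If $r\ge\max(2,k/2)$, then $\log\Gamma_r\ge\alpha/16$ by~\eqref{easy}. These two bounds settle the case $\rho=1$, where $\gamma=\alpha$.

Let $\rho\ge2$ and $1\le i<\rho$. Use the tail $i$ in a hook block with $p=k-r$ and $q=r-i$. Then the factors $p+1-t$ and $k-i-q+1-t$ in \eqref{hookT} cancel, and $p+q+t-1\ge k$. Hence
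\begin{equation}\label{lower}
\Gamma_r\;\ge\;\sum_{j=0}^{p-i}B(i,i+j)^2\;\ge\;\sum_{j=0}^{p-i}\left(1-\frac{2k}n\right)^{2j}\frac{\alpha^j}{j!^2}\;i(i+1)\cdots(i+j-1).
\end{equation}
If $\rho\to\infty$ and $\gamma\to\gamma_0$, the choice $i=\rho-\lceil\sqrt\rho\,\rceil$ gives $\liminf\Gamma_r\ge\sum_j\gamma_0^j/j!^2$.

In general we choose $i=\lfloor\rho/2\rfloor$. The last product in \eqref{lower} is at least $j!$ and at least~$i^j$, so
$$ \Gamma_r\;\ge\;\sum_{j\le p/2}\frac{(\alpha/4)^j}{j!}\qquad\text{and}\qquad\Gamma_r\;\ge\;\sum_{j\le p/2}\left(\frac{(\sqrt{i\alpha}/2)^j}{j!}\right)^2. $$
For $m\in\{1,2\}$ and $J\ge\max(1,u)$ we have $\log\sum_{j\le J}(u^j/j!)^m=\Omega(\min(u,u^m))$. To see this, keep the terms $j=0,1$ if $u\le4$, and the term $j=\lfloor u/2\rfloor$ otherwise.

If $r\le k/2$ then $\alpha/4\le p/2$, so the first sum gives $\log\Gamma_r=\Omega(\alpha)$. This bound is now known for every~$r$. It suffices when $\alpha\ge\rho$, because then $\sqrt\gamma\le\alpha$. When $\alpha<\rho$ we have $\sqrt{i\alpha}/2\le p/2$, and the second sum gives $\log\Gamma_r=\Omega(\min(\gamma,\sqrt\gamma))$.
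\qed

\head{Proof of Theorem~\ref{corr}}
For the upper bound assume $k^3\le n$, and normalize $Q_n(\bu)=Q_n(\bv)=1$. Then both variances are at least~$1$, and $Q_n(\bu\pm\bv)=2$. The covariance is $\frac14(M_n(\bu+\bv)-M_n(\bu-\bv))$, which is $O(\theta)$ by Theorem~\ref{main}.

For the lower bound write $k=2p+q$ with $q\in\{1,2\}$, and let $g=n-k$. In the corresponding hook block $\cT_k=\cT=[p]$. By Proposition~\ref{blocks}(b), the statistics of $\phi_{k,p}$ and $\phi_{k,p-1}$ are positive multiples of $\phi_{n,p}$ and $\phi_{n,p-1}+\tau\phi_{n,p}$ respectively, where $\tau=T_{kn}(p-1,p)\beta_n(p)/\beta_n(p-1)$. Their correlation is $\tau/\sqrt{1+\tau^2}$. By \eqref{hookT} and~\eqref{hookb},
$$ \tau^2=\frac{g^2(p-1)k(k-1)}{4(g+2)^2}\cdot\frac{(g+2)^2(g+3)}{(g+1)(p+g+1)(n+1)(n+2)}=\Theta\left(\frac{g^2k^3}{n^3}\right). $$
This is $\Theta(k^3/n)$ if $k\le n/2$, and $\Theta(g^2)$ otherwise. Both assertions follow.
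\qed

\head{Proof of Theorem~\ref{most}}
Suppose that $\alpha\to0$, and choose $m\to\infty$ with $m\alpha\to0$. On blocks with $|\nu|\ge k-m$, the bound \eqref{norm2} gives $\sum_{j\ge1}\|B^{(j)}\|=o(1)$. So $M_n\sim Q_n$ uniformly on their sum, by~\eqref{reduce}. By Proposition~\ref{blocks}(c) this sum has codimension
$$ \sum_{l<k-m}\binom klD_l\;\le\;k!\sum_{t>m}\frac1{t!}\;=\;o(k!). $$

Conversely, $D_k\ge k!/3$ basis vectors have $|\nu|=k$, and each of them spans a whole block. The hook formula gives $d_\lambda\le\binom krd_{\bar\lambda}$ when $\lambda_1=k-r$, so
$$\sum_{r<k/2}\dim V_r\;\le\;\sum_{r<k/2}\tbinom kr^2r!\;\le\;4^k\lfloor k/2\rfloor!\;=\;o(k!).$$
Thus for large $k$, at least $k!/4$ of these vectors lie in components with $r\ge k/2$. By \eqref{easy}, $M_n\ge e^{\alpha/16}Q_n$ on their span. Every subspace of dimension $(1-o(1))k!$ meets this span nontrivially, which forces $\alpha\to0$.
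\qed

\head{Proof of Lemma~\ref{strips}}
For distinct numbers $c_1,\dots,c_m$,
$$ \sum_{\sigma\in S_m}\;\prod_{s<t}\left(1+\frac1{c_{\sigma(t)}-c_{\sigma(s)}}\right)\;=\;m!\,, $$
a limiting case of \cite[III.1]{Mac}. Indeed, the left side times $\prod_{s<t}(c_t-c_s)$ is the antisymmetrization of $\prod_{s<t}(c_t-c_s+1)$, and all terms of degree below $\binom m2$ antisymmetrize to zero.

Apply this to the contents of a horizontal strip $\Lambda/\lambda$. An ordering of its cells is a filling $U$ by $k+1,\dots,n$. The corresponding product is positive if $U$ is standard, and zero otherwise. So the numbers
$$ \xi(U)=\Bigg[\frac1{(n-k)!}\prod_{k<s<t\le n}\left(1+\frac1{c_U(t)-c_U(s)}\right)\Bigg]^{1/2} $$
satisfy $\sum_U\xi(U)^2=1$ over standard fillings. Define $\iota_{\lambda\Lambda}e_R=\sum_U\xi(U)\,e_{R\cup U}$ for standard tableaux $R$ of shape~$\lambda$. This is an isometry, and it is $S_k$-equivariant by~\eqref{young}.

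Its image is fixed by $(t\;\,t{+}1)$ for $k<t<n$. For if $\delta=1$ in \eqref{young}, then the basis vector itself is fixed. Otherwise $|\delta|\ge2$, and the pair $(\xi(U),\xi(U'))$ is proportional to $(\sqrt{1+1/\delta},\sqrt{1-1/\delta})$, which is a fixed vector of the $2\times2$ matrix given by~\eqref{young}.

Let $\nu\preceq\Lambda$. Splitting a filling of $\Lambda/\nu$ into the entries up to $k$ and the rest gives
\begin{equation}\label{split}
\iota_{\nu\Lambda}\;=\;\sum_{\lambda\vdash k}\sqrt{\Phi_\nu(\lambda,\Lambda)\Big/\tbinom{n-l}{n-k}}\;\;\iota_{\lambda\Lambda}\,\iota_{\nu\lambda}.
\end{equation}
The terms have orthogonal images, and taking norms proves the formula for $\sum_\lambda\Phi_\nu$.

Choose an isometric isomorphism in Pieri's rule. The projection of $S^\nu\subseteq\cF_n^\nu$ to $S^\Lambda$ is $(S_l\times S_{n-l})$-equivariant. By Frobenius reciprocity such maps form a one-dimensional space, so it equals $a_\Lambda\iota_{\nu\Lambda}$. Changing signs in the isomorphism, we may take $a_\Lambda\ge0$. The trace of the projection on $S^\Lambda$, computed on the translates of $S^\nu$, is $d_\Lambda=\binom nld_\nu a_\Lambda^2$. It follows that
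$$ a_\lambda^2\,K_\nu(\lambda,\Lambda)\;=\;a_\Lambda^2\,\Phi_\nu(\lambda,\Lambda)\Big/\tbinom{n-l}{n-k}. $$
By \eqref{split}, the map described in the lemma agrees on $S^\nu$ with the inclusion $\cF^\nu_k\subseteq\cF^\nu_n$. Both are $S_k$-equivariant and $S^\nu$ generates $\cF_k^\nu$, so they are equal. Finally, $\sum_\Lambda K_\nu=1$ because the inclusion is an isometry.
\qed

\section{Block Diagonalization}\label{diag}

It remains to prove Proposition~\ref{blocks}. A permutation arises from two linear orders on the same points, and we first decompose the functions of one order.

Several ingredients of this step come from earlier work. The spaces $\cK_A$ below appear in the study of shuffling operators by Reiner, Saliola and Welker \cite{RSW}, and in the analysis of rankings by Cl\'emen\c con, Jakubowicz and Sibony \cite{CJS}. Lifting their simple submodules along horizontal strips is how Dieker and Saliola \cite{DS} diagonalize the random-to-random shuffle. The possible relevance of that work to patterns was pointed out in \cite{EZ}, and it was applied to words in~\cite{ELT}. The use of Jucys--Murphy elements for these shuffles is due to \cite{ABC,BCGS}. We need the exact inner products between lifts to different sizes, and so we give a direct derivation.

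\head{One Order}
For a finite set $A\subset\mathbb N$, let $\cL_A$ be the space of random variables that depend only on the relative order of $(Y_i)_{i\in A}$, with the $L^2$ inner product. A permutation $g$ acts by substituting $Y_{g(i)}$ for~$Y_i$. This makes $\cL_n:=\cL_{[n]}$ the regular representation of~$S_n$. Let $\cK_A$ be the orthogonal complement of $\sum_{i\in A}\cL_{A\setminus\{i\}}$ in~$\cL_A$. In particular $\cK_\varnothing$ consists of the constants.

For every $l\ge0$, fix an orthogonal decomposition of $\cK_{[l]}$ into simple $S_l$-modules. These are the \emph{seeds}, and a seed $W\cong S^\nu$ has \emph{shape}~$\nu$. Form the external orthogonal sum
$$ \cF_n\;=\;\bigoplus_{A\subseteq[n]}\cK_A , $$
and let $\cF_{n,l}$ be its part with $|A|=l$. Each seed $W$ generates a copy of $\cF_n^\nu$, and $\cF_n$ is the orthogonal sum of these copies. The summation map $\Sigma:\cF_n\to\cL_n$ is equivariant, and it is onto by induction on $n$.

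\begin{lemma}\label{gram}
On the summand $S^\Lambda$ of the module generated by a seed of shape $\nu\vdash l$, the operator $\Sigma^*\Sigma$ acts as the positive scalar
$$ \omega_\nu(\Lambda)\;=\;\frac{l!}{n!}\prod_{b\in\Lambda/\nu}(l+1+c(b)). $$
\end{lemma}

\begin{proof}
Let $\mathcal E_m$ be the orthogonal projection on $\cL_m$, and $\mathcal D_m$ the one on~$\cF_m$. We claim that for $n>l$ and $f\in\cF_{n,l}$,
\begin{equation}\label{jm}
n\,\mathcal E_{n-1}\Sigma f\;=\;\Sigma\,\mathcal D_{n-1}(l+1+J_n)f.
\end{equation}
It is enough to take $f\in\cK_A$. If $n\notin A$, then $\mathcal D_{n-1}(i\;n)f$ is $0$ for $i\in A$, and is $f$ for the other $n-1-l$ values of~$i$. So both sides equal~$nf$.

If $n\in A$, then the right side is $\sum_{i\in[n]\setminus A}(i\;n)f$. The left side, evaluated at an order of $[n-1]$, sums $f$ over the $n$ places where $n$ can be inserted. The elements of $A\setminus\{n\}$ cut the order into $l$ gaps, and $f$ depends only on the gap that receives~$n$. A gap that contains $m$ elements of $[n]\setminus A$ offers $m+1$ places. Counting every gap once gives zero, as $f\perp\cL_{A\setminus\{n\}}$. What remains is one term for each $i\in[n]\setminus A$, in which $n$ is put in the gap of~$i$. This term is $(i\;n)f$, which proves~\eqref{jm}.

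Since $\mathcal D_m$ commutes with $S_m$, iterating \eqref{jm} gives
$$ \mathcal E_l\,\Sigma f\;=\;\Sigma\,\mathcal D_l\,Hf,\qquad H=\prod_{t=l+1}^n\frac{l+1+J_t}{t}. $$
The right side is in $\cK_{[l]}$, so $\Sigma f\perp\cL_m$ for $m<l$. By equivariance, the spaces $\Sigma\cF_{n,l}$ for different $l$ are orthogonal. For $u$ in a seed $W\subseteq\cK_{[l]}$ we also get $\langle\Sigma f,\Sigma u\rangle=\langle Hf,u\rangle=\langle f,Hu\rangle$. Hence $\Sigma^*\Sigma u=Hu$.

The component of $u$ in $S^\Lambda$ is a combination of vectors $e_U$ in which $1,\dots,l$ fill the shape~$\nu$. On these $H$ acts as $\omega_\nu(\Lambda)$. The claim follows, because $\Sigma^*\Sigma$ is equivariant and $W$ generates the module. The scalar is positive since $\Lambda$ has at most $l+1$ rows.
\end{proof}

Thus $\Sigma$ is bijective, and $\cL_n$ is an orthogonal sum of copies of $S^\Lambda$, one for each seed $W$ and each $\Lambda\vdash n$ with $\nu\preceq\Lambda$. We identify such a copy with $S^\Lambda$ by the isometry $\omega_\nu(\Lambda)^{-1/2}\Sigma$, using the isomorphisms of Lemma~\ref{strips}, and denote its Young basis by $\{e_U^W\}$. By that lemma, the inclusion $\cL_k\subseteq\cL_n$ preserves the seed, and is given on $S^\lambda$ by
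\begin{equation}\label{incl}
\sum_{\Lambda\vdash n}\sqrt{p_\nu(\lambda,\Lambda)}\;\iota_{\lambda\Lambda},\qquad p_\nu(\lambda,\Lambda)=K_\nu(\lambda,\Lambda)\,\frac{\omega_\nu(\Lambda)}{\omega_\nu(\lambda)}.
\end{equation}

\head{Proof of Proposition~\ref{blocks}}
Regard $\cL_n\otimes\cL_n$ as the functions of the order of $Y_1,\dots,Y_n$ and the order of $Z_1,\dots,Z_n$. Its $S_n$-invariant elements are the functions of $\mathrm{perm}(X_1,\dots,X_n)$, so they form a copy of $L^2(S_n)$. By Schur's lemma, an orthonormal basis of the invariants is
$$ \phi^{WW'}_{n\kappa}\;=\;\frac1{\sqrt{d_\Lambda}}\sum_Ue_U^W\otimes e_U^{W'},\qquad\Lambda=(n-|\kappa|,\kappa),\quad\kappa\in\cT_n, $$
where $U$ runs over the standard tableaux of shape~$\Lambda$.

\medskip\noindent\textbf{(a)}
To evaluate $\phi_{n\kappa}^{WW'}$ at $\pi$, take the $Y_i$ increasing and give $Z_i$ the rank $\pi(i)$. The value of $e_U^{W'}$ at this order is the value of $\pi e_U^{W'}$ at the increasing order. As a function of $\pi$, this is a linear combination of matrix elements of~$S^\Lambda$.

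\medskip\noindent\textbf{(b)}
The U-statistic $\langle\bv,\bP_{kn}\rangle$ is the average of its kernel over $S_n$, which is the orthogonal projection of the kernel on the invariants. So its coefficients for $\bv=\phi_{k\mu}^{WW'}$ are the inner products, in $\cL_n\otimes\cL_n$, of $\phi_{k\mu}^{WW'}$ with the basis vectors. Let $\lambda=(k-r,\mu)$ and $\Lambda=(n-s,\kappa)$, with $s=r+j$. By \eqref{incl}, the inner product vanishes unless the two pairs of seeds agree and $\lambda\subseteq\Lambda$. If $\mu\subseteq\kappa$ but $\lambda\not\subseteq\Lambda$, then $j>n-k$ and $T_{kn}(\mu,\kappa)=0$ too.

Suppose that $\lambda\subseteq\Lambda$. The same isometry $\iota_{\lambda\Lambda}$ acts in both tensor factors, so the inner product is positive, and its square is
\begin{equation}\label{coef}
\frac{d_\lambda}{d_\Lambda}\,p_\nu(\lambda,\Lambda)\,p_{\nu'}(\lambda,\Lambda)\;=\;\frac{d_\Lambda}{d_\lambda}\cdot\frac{k!^4\,(n-k)!^2}{n!^4}\;G_\nu\,G_{\nu'},
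\end{equation}
where
$$ G_\nu\;=\;\prod_{b\in\Lambda/\lambda}\Bigg[(|\nu|+1+c(b))\prod_{a\in\lambda/\nu}\left(1+\frac1{c(b)-c(a)}\right)\Bigg]. $$
We separate the first row, noting that a cell of content $c$ in a tail has content $c-1$ in the whole diagram. The cells $b$ of the first row have contents $\lambda_1,\dots,\Lambda_1-1$, and their contribution telescopes to
$$ \frac{(|\nu|+\Lambda_1)!}{(|\nu|+\lambda_1)!}\prod_{a\in\lambda/\nu}\frac{\Lambda_1-c(a)}{\lambda_1-c(a)}\;=\;\frac{h_\nu(\Lambda)}{h_\nu(\lambda)}\cdot\frac1{(n-k-j)!\,\prod_{b\in\kappa/\mu}(n-s+1-c(b))}. $$
For each of the other cells $b$, the product over the cells $a$ of the first row telescopes. These cells $b$ contribute together
$$ \Phi_{\bar\nu}(\mu,\kappa)\prod_{b\in\kappa/\mu}\frac{(|\nu|+c(b))(\nu_1-c(b))}{k-r-c(b)}. $$
Substituting both expressions turns \eqref{coef} into $T_{kn}(\mu,\kappa)^2\beta_n(\kappa)^2/\beta_k(\mu)^2$, as claimed.

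\medskip\noindent\textbf{(c)}
Let $m_\nu$ be the number of seeds of shape~$\nu$. Since $\cL_k$ is the regular representation,
\begin{equation}\label{mult}
\sum_{\nu\preceq\lambda}m_\nu\;=\;d_\lambda.
\end{equation}
So for given $W$ and $\lambda$ there are $d_\lambda$ choices of $W'$. The number of basis vectors with $|\nu|=l$ is therefore $\dim\cF_{k,l}=\binom kl\dim\cK_{[l]}$. These numbers add up to $k!$ for every~$k$, which is the recursion that determines the derangement numbers.

\medskip\noindent\textbf{(d)}
From \eqref{mult} we get $m_\varnothing=1$, then $m_{(p)}=0$ for $p\ge1$, and $m_{(1,1)}=1$. For $p\ge2$ and $q\ge1$, subtracting the equations for $(p,1^q)$ and $(p-1,1^q)$ gives
$$ m_{(p,1^q)}+m_{(p,1^{q-1})}\;=\;\binom{p+q-2}{q-1}. $$
Hence $m_{(p,1)}=1$. The right side is strictly increasing in $q$, so $m_{(p,1^q)}>m_{(p,1^{q-2})}\ge0$ for $q\ge2$.
\qed

\section{Applications}\label{apps}

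\head{Rank Tests of Growing Order}
Several classical tests of independence are linear in the profile \cite[\S5]{EZ}, and $M_n$ gives their second moments under the null hypothesis. Suppose that the pattern length increases with the sample size, and that the statistics are standardized by the asymptotic form~$Q_n$. By Theorems \ref{main} and~\ref{comp}, this is asymptotically correct for all of them at once exactly when $k=o(n^{1/3})$. In that range the min-max principle also shows that each of the $k!$ eigenvalues of $E[\bP_{kn}^{}\bP_{kn}^T]$, however small, is within a factor $1+O(\sqrt{k^3/n})$ of the corresponding eigenvalue of~$Q_n$.

\head{The Leading Hoeffding Term}
Limit laws for degenerate U-statistics are usually obtained by keeping only the first nonzero term of the Hoeffding decomposition. Let $\bv\in V_r\setminus\{\mathbf0\}$ with $r\ge1$, and call this term $\mathcal H_r$. It has second moment $C_\bv/(n)_r$ and is orthogonal to the remainder. So Theorem~\ref{comp} gives
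$$ \frac{E\left[(\langle\bv,\bP_{kn}\rangle-\mathcal H_r)^2\right]}{M_n(\bv)}\;\le\;1-\frac1{\Gamma_r}\;=\;O\left(\frac{kr(k-r)}{n}\right). $$
Whenever $kr(k-r)=o(n)$, the statistic and its leading term thus have the same limit laws after standardization, even if the degree of degeneracy $r$ tends to infinity.

\end{document}
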